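\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}

\newtheorem{fac}{Fact}[section]
\newtheorem{lem}[fac]{Lemma}
\newtheorem{prop}[fac]{Proposition}
\newtheorem{theo}[fac]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[fac]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[fac]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\calP}{\mathscr P}
\newcommand{\calS}{\mathscr S}
\newcommand{\calT}{\mathscr T}
\newcommand{\eps}{\varepsilon}
\newcommand{\RBR}{R_{\mathrm{Br}}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\title[Counting del Pezzo surfaces that violate the Hasse principle]
{A short proof of the Jahnel--Schindler expansion\\ for del Pezzo surfaces of degree four\\ violating the Hasse principle}
\author{Claude}
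\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jahnel and Schindler counted the members of a two-parameter family of quartic del Pezzo surfaces that have a Brauer--Manin obstruction to the Hasse principle. We give a short proof of their full asymptotic expansion, with an effective error term. It rests on one local observation: at inert and ramified primes alike, the values of the Brauer class depend only on the leading $p$-adic terms of the two parameters and of their difference.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main theorem of Jahnel and Schindler \cite{JS16} on failures of the Hasse principle among del Pezzo surfaces of degree four. Fix a squarefree integer $D>1$ with $D\equiv 1 \bmod 8$. To integers $A$ and $B$, attach the surface $S^{(D;A,B)}\subset\bbP^4$ with equations
\begin{equation}\label{surface}
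\begin{split}
t_0t_1&=t_2^2-Dt_3^2,\\
(t_0+At_1)(t_0+Bt_1)&=t_2^2-Dt_4^2.
\end{split}
\end{equation}
This family is modelled on an example of Birch and Swinnerton-Dyer \cite{BSD}. Put
\[
G=(A+B-1)^2-4AB=(A-B-1)^2-4B.
\]
The surface is smooth exactly when $AB(A-B)G\neq0$, see Proposition 2.1 in \cite{JS17}. Write $\RBR(N)$ for the number of pairs with $|A|,|B|\leq N$ for which it is smooth and has adelic points, none of them orthogonal to its Brauer group.

\begin{theo}[Jahnel--Schindler]\label{main}
There are real numbers $C_0>0,C_1,C_2,\ldots$, depending only on $D$, such that
\[
\RBR(N)=\frac{4N^2}{(\log 2N)^{1/4}}\sum_{k=0}^{2P}\frac{C_k}{(\log 2N)^{k/2}}
+O_{D,P}\left(\frac{N^2}{(\log N)^{3/4+P}}\right)
\]
for every integer $P\geq0$. They are given explicitly by (\ref{Ck}) and (\ref{C0}).
\end{theo}

The implied constant is ineffective in \cite{JS16}, and effective here. As is pointed out there, Schinzel's hypothesis and the finiteness of Tate--Shafarevich groups would give the same expansion for the number of all counterexamples to the Hasse principle in the family, by work of V\'arilly-Alvarado and Viray \cite{VAV}.

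The overall plan is that of \cite{JS16}. One fixes $n=A-B$, sums over $B$ by the P\'olya--Vinogradov inequality, and then over $n$ by the Selberg--Delange method. The new ingredient is Proposition \ref{leading}. It says that the set of values of the Brauer class on $p$-adic points depends only on the classes of $A$, $B$ and $A-B$ in $\Q_p^*/(1+p\Z_p)$. This shortens the argument in three places.

First, the ramified primes are treated in \cite{JS16} by Hensel's lemma and a decomposition into infinitely many residue classes. That requires estimates of Siegel--Walfisz type, uniform in a growing modulus, and a final summation over the classes. Here only the characters modulo $D$ occur. Second, the summand in the sum over $B$ is, outside a sparse set, a function of small period times a product of factors $\frac12(1+\leg Bp)$. This replaces the five-step computation and the lattice point estimate of Lemmas 4.8 and 4.9 in \cite{JS16}. Third, the lemma behind Proposition \ref{leading} supplies the local points we need. So we do without the point count on singular del Pezzo surfaces and the analysis of ramified primes in \cite{JS17}.

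No result of \cite{JS16} is used. Apart from standard facts, we quote the description of the Brauer group of a quartic del Pezzo surface (Fact \ref{VAV}) and the Selberg--Delange theorem (Fact \ref{SD}). The original proof quotes both as well.

Before \cite{JS16}, La Bret\`eche and Browning \cite{BB} had combined character sums with the Selberg--Delange method to count Ch\^atelet surfaces that fail the Hasse principle. Later, Bright \cite{Bri} studied such obstructions in general families, and Mitankin and Salgado \cite{MS} treated another family of quartic del Pezzo surfaces. We know of no earlier proof of Theorem \ref{main} besides the original one.

Section \ref{local} contains the statement on leading terms, and section \ref{inertsec} treats the inert primes. We sum over $B$ in section \ref{first} and over $n$ in section \ref{final}. Throughout, implied constants may depend on $D$, and the words split, inert and ramified refer to $\Q(\sqrt D)$. Haar measures have total mass one.

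\section{Local solubility and leading terms}\label{local}

If $S=S^{(D;A,B)}$ is smooth, then the quaternion algebra $\bigl(D,(t_0+At_1)/t_1\bigr)$ defines a class $\alpha\in\Br(S)$, see Proposition 3.2 in \cite{JS17} or Lemma 3.2 in \cite{VAV}. We write its local values multiplicatively, as Hilbert symbols. At the real place and at the split primes, which include $2$, the number $D$ is a square. There $S$ has the point $(0:0:\sqrt D:1:1)$, and $\alpha$ is trivial.

Let $p$ be a non-split prime, with valuation $\nu$ and absolute value $|\cdot|$. Then $p$ is odd, and
\begin{equation}\label{norm}
|y^2-Dz^2|=\max\{|y^2|,|Dz^2|\}\qquad\text{for } y,z\in\Q_p.
\end{equation}
We write $a\sim b$ if $|a-b|<|a|$. This means that $a$ and $b$ are non-zero and $a/b\in1+p\Z_p$. In particular, $a/b$ is then a square.

\begin{defi}
Let $E_p$ be the set of pairs of non-zero numbers of the form $(y^2-Dz^2,\,y^2-Dw^2)$ with $y,z,w\in\Q_p$. For $A,B\in\Z_p$ with $AB(A-B)\neq0$, put
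\begin{align*}
X_p(A,B)&=\{x\in\Q_p:\ (x,(x+A)(x+B))\in E_p\},\\
V_p(A,B)&=\{(x+A,D)_p:\ x\in X_p(A,B)\}\subset\{\pm1\}.
\end{align*}
Set $\omega_p(A,B)=\eps$ if $V_p(A,B)=\{\eps\}$, and $\omega_p(A,B)=0$ for all other $(A,B)\in\Z_p^2$.
\end{defi}

For $x\in X_p(A,B)$, the product $(x+A)(x+B)$ is a norm from $\Q_p(\sqrt D)$. Hence $V_p$ and $\omega_p$ are symmetric in $A$ and $B$.

The set $X_p(A,B)$ consists of the values of $t_0/t_1$ at those points of $S(\Q_p)$ where the left-hand sides of (\ref{surface}) are non-zero. If $S$ is smooth, then these points are dense in $S(\Q_p)$ and the evaluation of $\alpha$ is locally constant. Thus \emph{$V_p(A,B)$ is the set of values of $\alpha$ on $S(\Q_p)$}. It is empty precisely when $S(\Q_p)$ is.

\begin{lem}\label{stable}
If $(\xi,\eta)\in E_p$, $\xi'\sim\xi$ and $\eta'\sim\eta$, then $(\xi',\eta')\in E_p$.
\end{lem}

\begin{proof}
Write $\xi=y^2-Dz^2$ and $\eta=y^2-Dw^2$.

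\smallskip\noindent
{\em First case:} $y^2\not\sim\xi$ or $y^2\not\sim\eta$. By symmetry, assume the latter. Multiplying $y,z,w$ by a square root of $\xi'/\xi$, we may suppose that $\xi=\xi'$. Now $|\eta-\eta'|<|\eta|\leq|y^2-\eta|$, so $y^2-\eta'\sim y^2-\eta=Dw^2$. Hence $y^2-\eta'$ is $D$ times a square, as required.

\smallskip\noindent
{\em Second case:} $\xi\sim y^2\sim\eta$. After division by $y^2$, it suffices to show that $(\xi',\eta')\in E_p$ whenever $\xi'\sim\eta'\sim1$. If $p$ is inert, represent the pair $(1,1)$ by $y=\frac{1+D}{1-D}$ and $z=w=\frac2{1-D}$. Then $y^2-1=Dz^2$ is a unit, and the first case applies. If $p$ is ramified, then $c=(\eta'-\xi')/D$ lies in $\Z_p$. For $z=\frac{c+1}2$ and $w=\frac{c-1}2$, we have $\xi'+Dz^2=\eta'+Dw^2\sim1$, and we take for $y$ a square root of this number.
\end{proof}

\begin{prop}\label{leading}
Let $A,B,A',B'\in\Z_p$ satisfy $A\sim A'$, $B\sim B'$ and $A-B\sim A'-B'$. Then $V_p(A,B)=V_p(A',B')$.
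\end{prop}

\begin{proof}
We move $x$ along with the nearest of the points $0,-A,-B$, a device familiar from $p$-adic cell decomposition \cite{De}. Put $(a_0,a_1,a_2)=(0,A,B)$ and $(a_0',a_1',a_2')=(0,A',B')$. Given $x\in X_p(A,B)$, choose $i$ with $|x+a_i|$ minimal, and define $x'$ by $x'+a_i'=x+a_i$. For $j\neq i$, we have
\[
|(x'+a_j')-(x+a_j)|=|(a_j'-a_i')-(a_j-a_i)|<|a_j-a_i|\leq|x+a_j|.
\]
Hence $x'+a_j'\sim x+a_j$ for all $j$. So $x'\in X_p(A',B')$ by Lemma \ref{stable}, and $(x'+A',D)_p=(x+A,D)_p$. This gives one inclusion, and the other is symmetric.
\end{proof}

\section{Evaluation of the Brauer class at inert primes}\label{inertsec}

In this section, $p$ is inert and $A,B\in\Z_p$ satisfy $AB(A-B)\neq0$. The non-zero norms from $\Q_p(\sqrt D)$ are the numbers of even valuation. The following two statements are those of Lemmas 3.1 and 3.2 in \cite{JS16}, the second in a symmetric form. We derive them from Lemma \ref{stable}.

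\begin{lem}\label{plus}
One has $1\in V_p(A,B)$. In particular, $\omega_p(A,B)\in\{0,1\}$.
\end{lem}

\begin{proof}
For $p>3$, choose $x$ such that $x$, $x+A$ and $x+B$ are units. It is enough to show that $E_p$ contains every pair $(\xi,\eta)$ of units. The congruence $y^2-Dz^2\equiv\xi\bmod p$ has $p+1$ solutions, in which at least $(p+1)/2$ values of $y$ occur. The same holds for $\eta$, so some $y$ serves for both. Now apply Lemma \ref{stable}.

For $p=3$, take $x=1/9$. Then $x$, $x+A$, $x+B$ and $-D$ are squares, and $y=0$ shows that $x\in X_p(A,B)$.
\end{proof}

\begin{lem}\label{inert}
Let $m=\min\{\nu(A),\nu(B)\}$. Then $\omega_p(A,B)=1$ if and only if one of the following holds.

\noindent a) $A$ or $B$ is a square in $\Q_p$.

\noindent b) $m$ is even and $\nu(A-B)=m$.
\end{lem}

\begin{proof}
We shall use the following remark. If $c\in\Z_p$, if $r$ is zero or has even valuation, and if $c+r$ has odd valuation, then $|c+r|<1$. Indeed, otherwise $|c+r|>1$ and so $|c+r|=|r|$.

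\smallskip\noindent
{\em First step:} We show that $-1\in V_p(A,B)$ if and only if
\begin{equation}\label{odd}
a=A-Dz^2\ \text{ and }\ b=B-Dz^2\ \text{ have odd valuation for some } z\in\Q_p.
\end{equation}
Suppose that $x=y^2-Dz^2$ and $(x+A)(x+B)=y^2-Dw^2$, with both factors of odd valuation. By the remark and (\ref{norm}), $|y^2|$ is smaller than $|x+A|$ and $|x+B|$. Hence $a=x+A-y^2\sim x+A$, and likewise $b\sim x+B$.

Conversely, assume (\ref{odd}). The condition is open, so we may take $z\neq0$. Write $ab=y^2-Dw^2$ and put $x=y^2-Dz^2$, so that $(x,ab)\in E_p$. As before, $|y^2|$ is smaller than $|a|$ and $|b|$. Hence $x+A=a+y^2\sim a$ and $x+B\sim b$. By Lemma \ref{stable}, $x$ lies in $X_p(A,B)$, and it gives the value $-1$.

\smallskip\noindent
{\em Second step:} We show that (\ref{odd}) holds if and only if a) and b) both fail. Assume (\ref{odd}). As $a$ and $b$ are not norms, a) fails. If $m$ is even, then the remark applies to $a/p^m$ and $b/p^m$. It gives $\nu(A-B)=\nu(a-b)>m$, so b) fails.

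Now let a) and b) fail. If $\nu(A)$ and $\nu(B)$ are odd, take $z=0$. Otherwise we may assume that $\nu(B)$ is even, so that $B/D$ is a square. Then every $b$ with $|b|<|B|$ has the form $B-Dz^2$, and $a=A-B+b$. If $\nu(A-B)$ is odd, take $b$ of large odd valuation. If it is even, then it exceeds $m$, because b) fails. In this case $\nu(B)=m$ and $\nu(A-B)\geq m+2$, and we take $b=pB$.
\end{proof}

In particular, $\omega_p(A,B)=1$ if $p\nmid A-B$, while
\begin{equation}\label{legendre}
\omega_p(A,B)=\tfrac12\Bigl(1+\leg Bp\Bigr)\qquad\text{if } p\mid A-B \text{ and } p\nmid B.
\end{equation}

Let $n$ have valuation $l\geq0$. Lemma \ref{inert} describes, up to two points, the set of $B\in\Z_p$ with $\omega_p(B+n,B)=1$. For even $l$, it consists of the squares and the multiples of $p^l$. For odd $l$, it consists of the squares and of those $B$ for which $B+n$ is a square divisible by $p^{l+1}$. The squares in $\Z_p$ have measure $\frac p{2(p+1)}$. So this set has measure
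\begin{equation}\label{sigma}
\sigma(p^l)=
\begin{cases}
\frac p{2(p+1)}(1-p^{-l})+p^{-l}&\text{for $l$ even},\\[2pt]
\frac p{2(p+1)}(1+p^{-l-1})&\text{for $l$ odd}.
\end{cases}
\end{equation}
As in \cite{JS16}, we extend $\sigma$ to a multiplicative function by giving it the value $1$ on the powers of all other primes.

\section{A first asymptotic formula}\label{first}

We begin by expressing the obstruction in terms of the $\omega_p$. Part a) of the following statement is Proposition 3.39 in \cite{Wi}. Part b) is a special case of Theorem 3.4 in \cite{VAV}.

\begin{fac}\label{VAV}
Let $S\subset\bbP^4_\Q$ be a smooth complete intersection of two quadrics that has an adelic point. Let $\calS\subset\bbP^1$ be the degree five scheme of singular members of the pencil. For a closed point $s\in\calS$, let $Q_s$ be the corresponding form of rank four, and let $\Delta_s\in\Q^*/\Q^{*2}$ be the norm of the discriminant of its non-degenerate part.

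\noindent a) One has $\prod_{s\in\calS}\Delta_s=1$.

\noindent b) Suppose that exactly one subscheme $\calT\subset\calS$ of degree two satisfies $\prod_{s\in\calT}\Delta_s=1$, and that it consists of rational points $s$ and $s'$. Then $\Br(S)/\Br(\Q)$ is generated by the algebra $(\Delta_s,\ell'/\ell)$, where the linear forms $\ell$ and $\ell'$ define tangent hyperplanes to $Q_s=0$ and $Q_{s'}=0$ at smooth rational points.
\end{fac}

\begin{lem}\label{criterion}
For all but $O(N^{3/2})$ pairs of integers $|A|,|B|\leq N$, the pair is counted by $\RBR(N)$ if and only if $\prod_p\omega_p(A,B)=-1$. Here $p$ runs over the non-split primes dividing $D(A-B)$.
\end{lem}

\begin{proof}
We discard the pairs for which $A=B$ or one of $AB$, $G$, $DG$ is a square, zero included. For fixed $A\neq0$, there are $O(N^{1/2})$ values of $B$ that make $AB$ a square. For fixed $A-B$, each of $G$ and $DG$ determines $B$ and lies in an interval of length $O(N)$, which contains $O(N^{1/2})$ squares. So $O(N^{3/2})$ pairs are discarded.

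For the other pairs, $S=S^{(D;A,B)}$ is smooth. Let $Q_1$ and $Q_2$ be the forms obtained by subtracting the left from the right-hand sides in (\ref{surface}). Up to a constant factor, $\det(\lambda Q_1+\mu Q_2)$ equals
\[
\lambda\mu(\lambda+\mu)\bigl((\lambda+(A+B)\mu)^2-4AB\mu^2\bigr).
\]
Thus $\calS$ has three rational points, given by $Q_1$, $Q_2$ and $Q_1-Q_2$, with $\Delta_s=D$, $D$ and $G$. The remaining point has degree two. Suppose that $S$ has an adelic point. Then this last point has $\Delta_s=G$ by Fact \ref{VAV}.a), so Fact \ref{VAV}.b) applies to $\{Q_1,Q_2\}$. The tangent hyperplanes at $(1:0:0:0:0)$ and $(-A:1:0:0:0)$ are $t_1=0$ and $t_0+At_1=0$. Hence $\alpha$ generates $\Br(S)/\Br(\Q)$.

Consequently, the pair is counted if and only if the set of values of $\alpha$ on adelic points is exactly $\{-1\}$. That set is the product of the sets $V_p(A,B)$ over all non-split $p$, and $V_p(A,B)=\{1\}$ for $p\nmid D(A-B)$.
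\end{proof}

\noindent{\bf Notation.} Let $\Z_D=\prod_{p\mid D}\Z_p$. We put
\begin{align*}
\Omega&=\Bigl\{(A,B)\in\Z_D^2:\ \prod_{p\mid D}\omega_p(A,B)=-1\Bigr\},\\
\delta(n)&=\vol\{B\in\Z_D:\ (B+n,B)\in\Omega\}\qquad\text{for } n\in\Z_D.
\end{align*}
By Proposition \ref{leading}, the set $\Omega$ is open and is stable under multiplication by $1+D\Z_D$. The substitution $B\mapsto uB$ therefore shows that
\begin{equation}\label{invariance}
\delta(un)=\delta(n)\qquad\text{for all } u\in1+D\Z_D.
\end{equation}

\begin{prop}\label{reduction}
One has
\[
\RBR(N)=2\sum_{1\leq n\leq2N}(2N-n)\,\delta(n)\sigma(n)+O\bigl(N^2e^{-\sqrt{\log N}/12}\bigr).
\]
\end{prop}

\begin{proof}
Let $\calP_n$ be the set of non-split primes dividing $Dn$. Let $f_n$ be the characteristic function of the set of $B\in\prod_{p\in\calP_n}\Z_p$ with $\prod_{p\in\calP_n}\omega_p(B+n,B)=-1$. By Lemma \ref{plus} and (\ref{sigma}), we have $\int f_n=\delta(n)\sigma(n)$. Lemma \ref{criterion} and the symmetry in $A$ and $B$ give
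\[
\RBR(N)=2\sum_{1\leq n\leq2N}\ \sum_{-N\leq B\leq N-n}f_n(B)+O(N^{3/2}).
\]
It remains to replace the inner sum by $(2N-n)\int f_n$.

Put $M=\sqrt{\log N}$ and $Y=e^M$. We may assume that $Y>D$. The number $r=\sharp\calP_n$ satisfies $2^r\ll\tau(n)$, where $\tau$ is the divisor function. So there are $\ll2^{-M/8}N\log N\ll Ne^{-M/12}$ integers $n\leq2N$ with $r>M/8$, and for these the trivial error $O(N)$ suffices. Fix $n$ with $r\leq M/8$.

For $p\in\calP_n$, let $p^*$ be the least power of $p$ that exceeds $Y$. Put
\[
T=\prod_{p\in\calP_n,\ p\leq Y}p^*,\qquad q=\prod_{p\in\calP_n,\ p>Y}p.
\]
Then $T\leq Y^{2r}\leq N^{1/4}$, and $q$ is a product of inert primes that divides $n$. Call $B$ exceptional if some $p^*$ divides $B$ or $B+n$. The exceptional set has measure at most $2r/Y$ and contains $O(rN/Y)$ integers of $[-N,N]$. Outside this set, $\omega_p(B+n,B)$ depends only on $B\bmod p^*$ by Proposition \ref{leading}, and for $p>Y$ it is given by (\ref{legendre}). Hence $f_n$ agrees there with a function
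\[
\tilde f_n(B)=g(B)\prod_{p\mid q}\tfrac12\Bigl(1+\leg Bp\Bigr)=\frac{g(B)}{\tau(q)}\sum_{d\mid q}\leg Bd,
\]
where $g$ has period $T$ and takes values in $\{0,1\}$.

We sum $\tilde f_n$ over each residue class modulo $T$ in $[-N,N-n]$. The term $d=1$ is constant on the class, which has $(2N-n)/T+O(1)$ elements. For $d>1$, the character $\leg{\cdot}{d}$ is non-principal and $d$ is prime to $T$. So its integral over the class vanishes, and its sum is $O(\sqrt d\log d)$ by the P\'olya--Vinogradov inequality (see \S9.4 in \cite{MV}). Altogether,
\[
\sum_{-N\leq B\leq N-n}f_n(B)=(2N-n)\int f_n+O\bigl(rN/Y+T\sqrt N\log N\bigr),
\]
and this error is $O(Ne^{-M/12})$.
\end{proof}

\section{Proof of the main theorem}\label{final}

We use the Selberg--Delange theorem in the following form, a special case of Theorem II.5.2 in \cite{Te}. As usual, $1/\Gamma$ vanishes at the non-positive integers.

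\begin{fac}\label{SD}
Let $F(s)=\sum a_nn^{-s}$ with $|a_n|\leq1$, and let $\kappa$ be real. Suppose that, for some $c>0$, the function $F(s)\zeta(s)^{-\kappa}$ extends holomorphically to the region $\Re s\geq1-c/\log(3+|\Im s|)$ and is $O\bigl((1+|\Im s|)^{1/2}\bigr)$ there. Write $(s-1)^\kappa F(s)/s=\sum_j\gamma_j(s-1)^j$ near $s=1$. Then, for $x\geq3$ and every integer $P\geq0$,
\[
\sum_{n\leq x}a_n=x\sum_{j=0}^P\gamma_jh_j(x)+O\bigl(x(\log x)^{\kappa-P-2}\bigr),
\qquad h_j(x)=\frac{(\log x)^{\kappa-j-1}}{\Gamma(\kappa-j)}.
\]
\end{fac}

We integrate this formula. Since $xh_j'=h_{j+1}$, integration by parts gives $2\int_3^Xxh_j(x)\,dx$ the asymptotic expansion $X^2\sum_{i\geq0}(-\frac12)^ih_{j+i}(X)$. As $\sum_{i\geq0}(-\frac12)^i(s-1)^i=\frac2{s+1}$, the result is
\begin{equation}\label{integrated}
2\sum_{n\leq X}(X-n)a_n=X^2\sum_{j=0}^P\lambda_j(F,\kappa)(\log X)^{\kappa-j-1}+O\bigl(X^2(\log X)^{\kappa-P-2}\bigr),
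\end{equation}
where
\[
\lambda_j(F,\kappa)=\frac1{j!\,\Gamma(\kappa-j)}\,\frac{d^j}{ds^j}\bigg|_{s=1}\frac{2(s-1)^\kappa F(s)}{s(s+1)}.
\]

\begin{proof}[Proof of Theorem \ref{main}]
Write $n=dm$, where $m$ is prime to $D$ and $d\mid D^\infty$, that is, every prime factor of $d$ divides $D$. By (\ref{invariance}), $\delta(dm)$ depends only on $d$ and on $m\bmod D$. We expand it in the Dirichlet characters $\psi$ modulo $D$ as
\[
\delta(dm)=\sum_\psi\delta_\psi(d)\psi(m),\qquad
\delta_\psi(d)=\frac1{\varphi(D)}\sum_{u=1}^D\overline\psi(u)\delta(du).
\]
Then $\sum_n\delta(n)\sigma(n)n^{-s}=\sum_\psi F_\psi(s)$, where the series
\[
F_\psi(s)=\sum_{d\mid D^\infty}\frac{\delta_\psi(d)}{d^s}\ \prod_{p\nmid D}\ \sum_{l\geq0}\frac{\psi(p^l)\sigma(p^l)}{p^{ls}}
\]
have coefficients of modulus at most $1$.

Let $\psi_0$ be the principal character modulo $D$. The Jacobi symbol $\chi=\leg{\cdot}{D}$ is a non-principal character, equal to $1$ at split primes and to $-1$ at inert primes. By (\ref{sigma}), we have $\sigma(p)=\frac34+\frac14\chi(p)+O(1/p)$ for $p\nmid D$. It follows, as in \cite{JS16}, that
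\[
F_\psi(s)=L(s,\psi)^{3/4}L(s,\psi\chi)^{1/4}U_\psi(s),
\]
with $U_\psi$ holomorphic and bounded for $\Re s\geq3/4$. Indeed, in this half-plane, the sum over $d$ converges absolutely and the Euler factors of $U_\psi$ are $1+O(p^{-3/2})$.

For a suitable $c=c(D)>0$, the finitely many non-principal $L$-functions modulo $D$ have no zeros and are $O(\log(3+|\Im s|))$ in the region of Fact \ref{SD}, see \S11.1 in \cite{MV}. Moreover, $L(s,\psi_0)=\zeta(s)\prod_{p\mid D}(1-p^{-s})$. Hence Fact \ref{SD} applies to $F_\psi$, with $\kappa=\frac34$ for $\psi=\psi_0$, with $\kappa=\frac14$ for $\psi=\chi$, and with $\kappa=0$ otherwise. In the last case, all $\lambda_j$ vanish. We insert (\ref{integrated}) with $X=2N$ into Proposition \ref{reduction}. This gives the asserted expansion, with
\begin{equation}\label{Ck}
C_{2j}=\lambda_j\bigl(F_{\psi_0},\tfrac34\bigr),\qquad C_{2j+1}=\lambda_j\bigl(F_\chi,\tfrac14\bigr).
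\end{equation}
These numbers are real because $\psi_0$ and $\chi$ are. As the modulus $D$ is fixed, all implied constants are effective.

Next we compute $C_0=\Gamma(\frac34)^{-1}\lim_{s\to1}(s-1)^{3/4}F_{\psi_0}(s)$. Up to a null set, $\Z_D$ is the disjoint union of the sets $d(u+D\Z_D)$, for $d\mid D^\infty$ and $u\in(\Z/D\Z)^*$. Each has measure $1/(dD)$, and $\delta$ is constant on it. Therefore
\[
\vol(\Omega)=\int_{\Z_D}\delta=\frac{\varphi(D)}D\sum_{d\mid D^\infty}\frac{\delta_{\psi_0}(d)}d.
\]
The residue of $L(s,\psi_0)$ at $1$ is $\varphi(D)/D$, and the Euler factors of $U_{\psi_0}$ at split primes are $1$. Hence
\begin{equation}\label{C0}
C_0=\frac{\vol(\Omega)}{\Gamma(\frac34)}\left(\frac{D\,L(1,\chi)}{\varphi(D)}\right)^{\!1/4}
\prod_{\chi(p)=-1}\Bigl(1-\frac1p\Bigr)^{3/4}\Bigl(1+\frac1p\Bigr)^{1/4}\sum_{l\geq0}\frac{\sigma(p^l)}{p^l}.
\end{equation}
The product converges absolutely and has positive factors, and $L(1,\chi)>0$. So $C_0>0$ follows from Lemma \ref{positive} below.
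\end{proof}

\begin{lem}\label{positive}
One has $\vol(\Omega)\geq D^{-2}$.
\end{lem}

\begin{proof}
{\em First step:} Let $p\mid D$, and let $a$ be an integer with $\leg ap=\leg{1-a}p=\eps\in\{\pm1\}$. We claim that $\omega_p(A,B)=\eps$ for all $A\neq B$ in $\Z_p$ with $A\equiv B\equiv a(1-a)\bmod p$.

Put $\eta(x)=(x+A)(x+B)$. As polynomials,
\[
\eta(x)-x\equiv(x-a^2)\bigl(x-(1-a)^2\bigr)\bmod p.
\]
Thus $\eta(a^2)\sim a^2$. Since $(a^2,a^2)\in E_p$, Lemma \ref{stable} shows that $X_p(A,B)$ contains $a^2$, and so is not empty.

Now take any $x\in X_p(A,B)$, and write $x=y^2-Dz^2$ and $\eta(x)=y^2-Dw^2$. If $|x|>1$, then $|y^2|\leq|x|<|\eta(x)|$. This gives $-Dw^2\sim\eta(x)\sim x^2$, which is impossible since $\nu(D)=1$. So $x\in\Z_p$. By (\ref{norm}), also $y,z,w\in\Z_p$, whence $\eta(x)\equiv x\bmod p$. Thus $x$ is congruent to $a^2$ or $(1-a)^2$, and $x+A$ is congruent to $a$ or $1-a$. In both cases, $(x+A,D)_p=\eps$.

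\smallskip\noindent
{\em Second step:} For every $p\mid D$, the choice $2a\equiv1\bmod p$ is allowed in the first step. For $p\geq7$, we can even prescribe $\eps$. Indeed, take $c$ with $\leg cp=\eps$. Of the $p+1$ projective points of the conic $c(u^2+v^2)=1$ over $\F_p$, at most two lie at infinity and at most four others have $uv=0$. Any remaining point gives $a\equiv cu^2$ and $1-a\equiv cv^2$.

None of $3$, $5$ and $15$ is congruent to $1$ modulo $8$, so $D$ has a prime factor $p\geq7$. We may therefore arrange that the product of the signs $\eps$ over all $p\mid D$ is $-1$. Then $\Omega$ contains a residue class of pairs modulo $D$, up to a null set.
\end{proof}

\begin{rem}
The coefficients of an asymptotic expansion are unique, so (\ref{Ck}) describes the constants $C_k$ of \cite{JS16}. For $C_0$, the agreement can also be seen directly. In the notation of that paper, $C_0$ is the sum of $G(1,T'')/\bigl(\Gamma(\frac34)T\varphi(T'')T'\bigr)$ over certain residue classes of pairs to moduli $T=T'T''$, which partition $\Omega$ up to a null set. Each summand is the measure $T^{-2}$ of its class, multiplied by the cofactor of $\vol(\Omega)$ in (\ref{C0}).
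\end{rem}

\end{document}
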